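# First order transitions from the quantum TAP equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a quantum particle on a high-dimensional sphere in a Gaussian mixed $p$-spin potential. Starting from the Hamiltonian, and without replicas, we prove that its equilibrium correlation functions obey the quantum TAP equation. If the potential has no two-spin term, which covers every pure model with $p\ge3$, the correlation function is a discontinuous function of the quantum parameter at all low enough temperatures, zero included. For almost every such potential the free-energy has a kink. A discontinuous classical transition does not by itself force this behavior, contrary to what has been argued. We exhibit a model whose classical transition is discontinuous and whose quantum transition is continuous.

## 1 Introduction

Mean-field glasses with multi-spin interactions freeze in an unusual way. The Edwards-Anderson parameter jumps, yet the first derivatives of the free-energy are continuous. When quantum fluctuations push the transition towards zero temperature, a true first order transition is expected to take over.

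This was found in the random energy model in a transverse field [2] and later in quantum spherical models [3,4]. For the spherical $p$-spin model the evidence consists of approximations and of the numerical solution of the replica equations, mainly at $p=3$ [4]. Biroli and Cugliandolo [1] extended the Thouless-Anderson-Palmer (TAP) approach to quantum systems. They argued from it that every system with a discontinuous classical transition should have a first order transition near its quantum critical point, while noting that other scenarios had not been excluded. A continuous quantum transition had been reported for the random orthogonal model, within the static approximation [5]. More recently, the scale invariant paramagnetic solution of the spherical model was found to have a complex scaling dimension, which signals an instability [6].

Less has been proved. The phase diagram of the quantum random energy model, which corresponds to $p=\infty$, is established [7]. There are Parisi formulas for transverse-field models [8], and the glass transition of a self-overlap-corrected Sherrington-Kirkpatrick model has been located [9]. We have found no published proof of a first order transition in the spherical model for any $p$.

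This article has two aims. The first is to prove that the transition is discontinuous for all spherical mixtures without a two-spin term. The proof makes no assumption on replica symmetry breaking and does not need the value of the free-energy. It shows that the TAP equations admit no continuous path from strong to weak quantum fluctuations. The second aim is to show that the universality proposed in [1] fails without this hypothesis.

Section 2 defines the model and states the results. Section 3 presents the TAP equations and their low temperature limit. Section 4 analyzes their paramagnetic solutions, and Section 5 draws the consequences for the phase diagram. Two longer proofs are given in the Appendices.

## 2 The model and its equilibrium states

### 2.1 Notations

A particle of mass $M=1/\Gamma$ moves on the sphere $|s|^2=N$ in $\mathbb R^N$, with Hamiltonian

$$H=L-V(s),\qquad L=-\frac\Gamma2\Delta,\qquad V=\sum_{k\ge2}\gamma_kV_k .$$

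The $V_k$ are independent homogeneous Gaussian polynomials with covariance $N(s\cdot s'/N)^k$, and $\sup_k2^k|\gamma_k|<\infty$. We write $\xi(x)=\sum_k\gamma_k^2x^k$. The model of [1] is $\xi=x^p/2$; here the spherical constraint is imposed exactly.

Let $E_k$ be the upper limit of $\mathbb E\max|V_k|/N$. It is standard that $E_2=\sqrt2$ and $E_k=O(\sqrt{\ln k})$. We set

$$e(\rho)=\sum_kk|\gamma_k|E_k\,\rho^{k/2-1}.$$

The symbol $\int$ denotes integration over the imaginary-time circle, or over the line when $\beta=1/T=\infty$. Hats denote Fourier transforms. The symbol $\int_\omega$ means $\beta^{-1}\sum_\omega$ over Matsubara frequencies, or $\int d\omega/2\pi$. The letter $A$ denotes constants.

### 2.2 Equilibrium states

As usual, pure phases are selected by infinitesimal sources. We add to $H$ the oscillator bath

$$\sum_{j=1}^N\Big[-\tfrac12\Delta_{x_j}+\tfrac12j^2|x_j|^2-\kappa_j\,x_j\cdot s\Big],\qquad x_j\in\mathbb R^N,\quad0\le\kappa_j\le2^{-j}.$$

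Let $\Phi=\lim(\beta N)^{-1}\mathbb E\ln(Z/Z_{\rm bath})$, where $Z_{\rm bath}$ refers to the uncoupled oscillators. By equicontinuity, the limit exists for all parameters along a subsequence of $N$. We fix any such subsequence. The function $\Phi$ is minus the free-energy density and is convex in $(\Gamma,\gamma,\kappa)$. At $\kappa=0$ and $\beta\to\infty$ it tends to minus the ground state energy density.

A parameter point is *regular* if all $\kappa_j>0$ and $\Phi$ has partial derivatives in $\Gamma$, in each $\gamma_k$ and in each $\kappa_j$. Regular points are dense. At such a point we take limit points, as $N\to\infty$, of

$$C(\tau)=\mathbb E\langle s(\tau)\cdot s(0)\rangle/N,\qquad K=\mathbb E\langle L\rangle/N,$$

and of the law of $R=m^1\cdot m^2/N$. Here $m^1,m^2$ are the time averages of two independent paths in the same potential.

An *equilibrium state* at finite $\beta$ is a limit of these data along regular points that tend to $(\Gamma,\gamma,0)$. A state at $T=0$ is a limit of $(C,K)$ along finite temperature states with $\beta\to\infty$ and $\Gamma'\to\Gamma$. Its Edwards-Anderson parameter is $q=C(\infty)$. Convergence of $C$ is always locally uniform.

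States exist by compactness, and a limit of states at fixed $\beta$ is a state. By convexity, $-K/\Gamma$ is a subgradient of $\Phi$ in $\Gamma$.

### 2.3 Results

**Theorem 1.** *Let $\gamma_2=0$ and $\xi\ne0$. There are $T_0>0$ and $X<\infty$ such that the following holds for every $0\le T<T_0$. If $\Gamma\mapsto C_\Gamma$ is a continuous choice of equilibrium correlation functions on $(\Gamma_1,\infty)$, then every $C_\Gamma$ is paramagnetic with susceptibility $\int C_\Gamma<X$, and $\Gamma_1\ge2/X$. Thus no continuous choice exists on $(0,\infty)$, and at some $\Gamma$ two states with different correlation functions coexist.*

**Theorem 2.** *Fix $T\ge0$ and an even $k_0\ge4$. Draw the couplings $\gamma_k$ of even degree $k\ge k_0$ independently from densities on $[0,A2^{-k}]$, and keep the others fixed. Almost surely, $\Phi$ fails to be differentiable in $\Gamma$ wherever two states with different correlation functions coexist. In particular, if $\gamma_2=0$, the ground state energy almost surely has a kink in $\Gamma$.*

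The random couplings may be arbitrarily weak and of arbitrarily high degree.

**Theorem 3.** *Let $\xi=x^2/2+\sqrt P\,x^P$, with $P$ even and large. At the classical transition the Edwards-Anderson parameter jumps from $0$ to at least $1/2$. At $T=0$, all states have $q>0$ for $\Gamma\le5$ and $q=0$ for $\Gamma\ge6$. Wherever $q$ changes from positive to zero, $q$, $C$ and $K$ are continuous and the ground state energy is differentiable.*

## 3 The quantum TAP equations

### 3.1 Finite temperature

We call a function *reflection positive* if it has the form

$$f(\tau)=\int_{[0,\infty)}\frac{\cosh a(\beta/2-\tau)}{\cosh(a\beta/2)}\,\nu(da),\qquad\nu\ge0.$$

The kernel is $e^{-a|\tau|}$ when $\beta=\infty$. This class is closed under products. Its members are analytic, decreasing and convex on $(0,\beta/2)$, with $f'^2\le ff''$ and $f''\le f''(0^+)$.

The transform $\hat f$ is a positive mixture of the functions $e^{-t\omega^2}$. For $\omega>0$, $\hat f$ decreases and $\omega^2\hat f$ increases. Hence $\hat f$ changes by at most a factor 4 between consecutive nonzero Matsubara frequencies.

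**Proposition 1.** *Consider a state at finite $\beta$, and put $\Sigma=\xi'(C)$ and $\rho=\hat C(0)/\beta$. Then $C$ is reflection positive, $C(0)=1$ and $|R|\le C(\beta/2)$. With*

$$z=\Gamma/4+2K+\int C\xi'(C)-\beta\langle R\xi'(R)\rangle,\tag{1}$$

*one has*

$$1/\hat C(\omega)=M\omega^2+z-\hat\Sigma(\omega)\qquad(\omega\ne0),\tag{2}$$

$$[z-\hat\Sigma(0)]\,\hat C(0)=1-\beta^2\langle R\xi'(R)\rangle,\tag{3}$$

$$0\le\beta\,[\rho\,\xi'(\rho)-\langle R\xi'(R)\rangle]\le\rho\,e(\rho).\tag{4}$$

*If $\gamma_2=0$ and $4\xi'(1)\hat C(0)^3<\beta$, then $R=0$.*

The proof is in Appendix A. For $\xi=x^p/2$, Eq. (2) is the equation for $C(\tau)$ obtained by replicas in [4] and from the TAP free-energy in [1].

These relations give $z\ge\Gamma/4$, $\hat C\le\Gamma/\omega^2$, and

$$C'(0^+)=-\Gamma/2,\qquad C''(0^+)=\Gamma^2/4+2\Gamma K.\tag{5}$$

Combining (3) and (4) gives

$$z-\int[\xi'(C)-\xi'(\rho)]\le1/\hat C(0)+e(\rho).\tag{6}$$

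A *paramagnetic solution*, for $\beta\le\infty$, is a reflection positive $C$ with $C(0)=1$ and $\chi=\hat C(0)<\infty$ that satisfies (2) at all frequencies, zero included. States with $R=0$ are paramagnetic solutions. Every paramagnetic solution obeys

$$\chi\ge\min\Big(\frac2\Gamma,\frac\beta2\Big),\quad\frac\Gamma4\le z\le\frac1\chi+\xi'(1)\chi,\quad C(\tau)\le\frac\chi{2\tau},\quad C''\le\Gamma z,\tag{7}$$

for $0<\tau\le\beta/2$. The first bound follows from $C\ge1-\Gamma\tau/2$. The lower bound on $z$ follows from $\hat C\ge1/(M\omega^2+z)$ and $C(0)=1$.

### 3.2 The low temperature limit

Let $(C_n,z_n)$ solve (2) with $\beta_n\to\infty$, $\Gamma_n\to\Gamma$ and $C_n\to q+G$, where $G(\infty)=0$. For a convex decreasing $f$, two integrations by parts give

$$\int_\ell^{\beta/2}f\cos\omega\tau\,d\tau=-\frac{f(\ell)\sin\omega\ell}\omega+O\Big(\frac{f(0)}{\ell\omega^2}\Big).$$

Fourier transforms therefore converge at frequencies tending to any $\omega\ne0$. So $z_n\to z$, and (2) holds for $G$ with self-energy $\xi'(q+G)-\xi'(q)$.

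**Lemma 1.**

*(i) Let $\gamma_2=0$. If the $C_n$ are paramagnetic solutions with bounded $\chi_n$, so is their limit, and $\chi_n\to\chi$. Here $\beta_n=\infty$ is allowed.*

*(ii) If $\hat C_n$ is uniformly bounded on the nonzero frequencies, then $\rho_n\to q$. Moreover, for smooth $\Xi$,*

$$\int[\Xi(C_n)-\Xi(\rho_n)]\to\int[\Xi(q+G)-\Xi(q)-\Xi'(q)G].$$

*Proof.* (i) By (7), $\Sigma_n\le A/\tau^2$, so $\hat\Sigma_n(0)$ converges. Letting $\omega\to0$ in the limiting equation gives $1/\chi=z-\hat\Sigma(0)=\lim1/\chi_n$.

(ii) The transform of $C_n-\rho_n$ is bounded by $\min(A,\Gamma_n/\omega^2)$. Dominated convergence gives $C_n-\rho_n\to G$ pointwise and in $L^2$. Now expand $\Xi$ around $\rho_n$. The linear term integrates to zero and the remainder is quadratic. ∎

**Lemma 2.** *Let $\gamma_2=0$.*

*(i) For large $\Gamma$, uniformly in $1\le\beta\le\infty$, every state is a paramagnetic solution with $\chi\le5/\Gamma$.*

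*(ii) Suppose that states with $\beta_n\to\infty$, or with $\beta_n=\infty$, converge to a paramagnetic solution. Then they are paramagnetic solutions for large $n$, and $\chi_n\to\chi$.*

*Proof.* It suffices to treat finite $\beta$. The case $\beta=\infty$ follows from Lemma 1(i) and a diagonal argument.

Put $b=\xi''(1)+\xi'''(1)$. Since $C'^2\le CC''$ and $\xi''(0)=0$, we have $\Sigma''\le b\,CC''$. For $\omega\ne0$,

$$\hat\Sigma(\omega)=\frac2{\omega^2}\int_0^{\beta/2}\Sigma''(\tau)(1-\cos\omega\tau)\,d\tau,$$

and the same formula holds for $C$. Splitting the integral at $\tau=\ell$ gives

$$\hat\Sigma(\omega)\le2\int_0^\ell\Sigma\,d\tau+b\,C(\ell)\,\hat C(\omega).\tag{8}$$

(i) Taking $\ell=0$ gives $1/\hat C+b\hat C\ge\Gamma/4$. Descend from high frequencies, where $\hat C$ is small. If $\hat C\le10/\Gamma$ at one frequency, then $\hat C\le40/\Gamma$ at the next nonzero one. For large $\Gamma$ the inequality improves this back to $10/\Gamma$.

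Hence $\int(C-\rho)^2\le10/\Gamma$, and (6) gives $\hat C(0)\le5/\Gamma$. By Proposition 1, $R=0$.

(ii) Suppose that $\hat C_n>2\chi$ at some positive frequency, for infinitely many $n$. Let $\omega_n$ be the largest such frequency. Then $\omega_n\to0$ and $\hat C_n(\omega_n)\le8\chi$. Equations (2) and (8) give

$$\frac1{2\chi}\ge z-\hat\Sigma(0)-8b\chi\,C(\ell)=\frac1\chi-8b\chi\,C(\ell),$$

which is false for large $\ell$.

So Lemma 1(ii) applies, with $q=0$. Since $e(0)=0$, Eq. (6) yields $\limsup\hat C_n(0)\le\chi$. Thus $R=0$ for large $n$, and Lemma 1(i) concludes the proof. ∎

## 4 Analysis of the paramagnetic solutions

Throughout this Section $\gamma_2=0$.

### 4.1 A comparison identity

Take two paramagnetic solutions $C_1,C_2$ at the same $\beta$, with masses $M_1,M_2$. Put $v=C_2-C_1$, $\sigma=\Sigma_2-\Sigma_1$ and $h=C_1*C_2$. Subtracting their equations gives

$$\hat v=\hat h\,\big[\hat\sigma-(z_2-z_1)-(M_2-M_1)\omega^2\big].$$

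The condition $v(0)=0$ eliminates $z_2-z_1$. Let Cov denote the covariance under the probability distribution $\hat h(\omega)/h(0)$. Then

$$v(\tau)=\int W(\tau,\tau')\sigma(\tau')\,d\tau'+(M_2-M_1)\,u(\tau),\tag{9}$$

where

$$W=h(0)\,{\rm Cov}(\cos\omega\tau,\cos\omega\tau'),\qquad u=-h(0)\,{\rm Cov}(\cos\omega\tau,\omega^2).$$

**Lemma 3.** *One has $W\ge0$ and $\int W(\tau,\tau')d\tau'\le\chi_1\chi_2$. Moreover $u(\tau)>0$ for $0<\tau\le\beta/2$.*

*Proof.* The upper bound follows from $W\le[h(\tau+\tau')+h(\tau-\tau')]/2$.

The distribution $\hat h/h(0)$ is a nondegenerate mixture over $t$ of the distributions proportional to $e^{-t\omega^2}$. Let $\theta_t(\tau)$ be the mean of $\cos\omega\tau$ at fixed $t$. It is the heat kernel, normalized to 1 at the origin.

The covariance at fixed $t$ is nonnegative, by an inequality of Regev and Stephens-Davidowitz [10], whose proof we recall. Let

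$$\vartheta(x)=\sum_ne^{-(x+n\beta)^2/4t},\qquad w_\epsilon(x)=\sum_{n\equiv\epsilon\ {\rm mod}\ 2}e^{-(x+n\beta)^2/8t}.$$

Then $\vartheta(x)\vartheta(y)=\sum_{\epsilon=0,1}w_\epsilon(x+y)w_\epsilon(x-y)$. Apply the Cauchy-Schwarz inequality and use the same identity at $y=0$. This gives

$$\theta_t(x)\theta_t(y)\le\sqrt{\theta_t(x+y)\theta_t(x-y)}\le\tfrac12[\theta_t(x+y)+\theta_t(x-y)].$$

The case $\beta=\infty$ is a limit of this. Letting $y\to0$ shows that the fixed-$t$ contribution to $u$ is nonnegative too.

It remains to consider the covariance of the conditional means. Jacobi's product formula reads

$$\theta_t(\tau)=\prod_{n\ge1}\Big[1-\frac{4r_n}{(1+r_n)^2}\sin^2\frac{\pi\tau}\beta\Big],\qquad r_n=e^{-(2n-1)t(2\pi/\beta)^2}.$$

So $\theta_t(\tau)$ is strictly increasing in $t$. The same is true of $e^{-\tau^2/4t}$ when $\beta=\infty$. The conditional mean of $-\omega^2$ is also strictly increasing. Two strictly increasing functions of $t$ have positive covariance. ∎

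### 4.2 A continuous branch is stable

We call a paramagnetic solution *stable* if, for all bounded even $f$ of compact support,

$$\min_c\int_\omega\hat C^2(\hat f-c)^2\le\int\frac{f^2}{\xi''(C)}.\tag{10}$$

This says that the TAP free-energy has no negative mode in $C(\tau)$ at fixed $C(0)$. By Fatou's lemma, stability passes to limits. It is not an assumption here: the next lemma derives it, by a sweeping argument of the kind due to Serrin.

**Lemma 4.** *Let $C_\Gamma$, $\Gamma\ge\Gamma_2$, be a continuous family of paramagnetic solutions at fixed $\beta\le\infty$. Suppose that $\chi_\Gamma$ is bounded and tends to zero as $\Gamma\to\infty$. Then every $C_\Gamma$ is stable.*

*Proof.* Fix $\Gamma'\ge\Gamma_2$. For $\Gamma>\Gamma'$ put $v=C_{\Gamma'}-C_\Gamma$, with negative part $v_-$. If $v\ge0$ on $[0,\ell]$, then (9) and Lemma 3 give

$$\|v_-\|_\infty\le\xi''(C_\Gamma(\ell))\,\chi_\Gamma\chi_{\Gamma'}\,\|v_-\|_\infty.\tag{11}$$

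With $\ell=0$, this shows that $v\ge0$ for large $\Gamma$. The set of $\Gamma>\Gamma'$ for which $v\ge0$ is closed. We show that it is open.

At a point of this set, (9) gives $v>0$ for $0<\tau\le\beta/2$. Near the origin, (7) gives

$$v\ge(\Gamma-\Gamma')\tau/2-\Gamma z\tau^2/2.$$

So $v\ge0$ persists on any bounded interval $[0,\ell]$ under a small change of $\Gamma$. This settles finite $\beta$. For $\beta=\infty$, take $\ell$ so large that the prefactor in (11) is below 1.

Hence $v>0$ away from the origin for all $\Gamma>\Gamma'$. Put $w=\xi''(C_\Gamma)v$. Convexity of $\xi'$ gives $\sigma\ge w$, so $Ww\le v$. Now use

$$2f(\tau)f(\tau')\le f(\tau)^2\frac{w(\tau')}{w(\tau)}+f(\tau')^2\frac{w(\tau)}{w(\tau')}.$$

It follows that

$$\min_c\int_\omega\hat C_\Gamma\hat C_{\Gamma'}(\hat f-c)^2=\iint fWf\le\int f^2\,\frac{Ww}w\le\int\frac{f^2}{\xi''(C_\Gamma)}.$$

Letting $\Gamma\downarrow\Gamma'$ gives (10). ∎

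### 4.3 Stable paramagnets have bounded susceptibility

**Lemma 5.** *There is $X<\infty$, depending only on $\xi$, such that every stable paramagnetic solution at $T=0$, for any $\Gamma$, has $\chi<X$.*

The proof is in Appendix B. It extends the instability found in [6] for the power-law solution to all gapless solutions, with no assumption on their asymptotic form.

## 5 The phase diagram

### 5.1 The discontinuity: proof of Theorem 1

Take $X$ from Lemma 5. For large enough $\beta$, no stable paramagnetic solution has $\chi=X$. Otherwise there would be such solutions with $\beta_n\to\infty$. By (7) their $\Gamma_n$ stay in a compact subset of $(0,\infty)$. By Lemma 1(i), a subsequence would converge to a stable solution at $T=0$ with $\chi=X$.

Choose $T_0$ so that this holds for $T<T_0$, and so that $1/T_0>\max(1,\,2X,\,4\xi'(1)X^3)$.

Let $C_\Gamma$ be a continuous choice on $(\Gamma_1,\infty)$. Consider the set of $\Gamma$ at which $C_\Gamma$ is a paramagnetic solution with $\chi<X$. It contains all large $\Gamma$, by Lemma 2(i). It is open, by the last statement of Proposition 1 when $T>0$ and by Lemma 2(ii) when $T=0$.

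Let $(\Gamma_2,\infty)$ be its unbounded component, and suppose that $\Gamma_2>\Gamma_1$. By continuity, and Lemma 1(i) if $T=0$, $C_{\Gamma_2}$ is a paramagnetic solution with $\chi=X$. By Lemma 4 it is stable, a contradiction. Hence $\Gamma_2=\Gamma_1$, and (7) gives $\Gamma_1\ge2/X$.

Finally, if each $\Gamma$ had a single correlation function, compactness would make it continuous on $(0,\infty)$. So two must coexist somewhere. ∎

The discontinuity is a low temperature effect. If $\beta^2\max(4\xi'(1),\xi''(1))<1$, every state has $R=0$. Equation (9) is then a contraction, and the correlation function is unique for all $\Gamma$.

### 5.2 The jump of the kinetic energy: proof of Theorem 2

At regular points, Gaussian integration by parts gives $\partial\Phi/\partial\gamma_k=\gamma_kD_k$, where $D_k=\int C^k-\beta\langle R^k\rangle$. Hence $\gamma_kD_k$ is a subgradient in every state. For even $k$,

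$$D_k=\int_0^1kr^{k-1}t(r)\,dr,\qquad t(r)=|\{\tau:C(\tau)>r\}|-\beta\,{\rm Prob}(|R|>r).$$

Since $|R|\le C(\beta/2)$, we have $t\ge0$. At $T=0$ we take a weak limit of the measures $r^{k_0-1}t(r)dr$. Their mass is bounded because $\gamma_{k_0}\ne0$.

Suppose that $\Phi$ is differentiable in every $\gamma_k$ with $k\ge k_0$ even. Then these measures have the same even moments in all states, so they coincide. Near $r=1$, $t(r)$ is twice the inverse function of $C$. Thus all states have the same $C$ near $\tau=0$, and by analyticity everywhere.

It remains to prove the following for one coupling $\gamma=\gamma_k$, the others being fixed. *The values of $\gamma$ for which, at some $\Gamma$, $\partial_\Gamma\Phi$ exists and $\partial_\gamma\Phi$ does not, form a null set.* Fubini's theorem then completes the proof.

For rationals $a<a'$, consider the points $(\Gamma,\gamma)$ whose subdifferential contains a segment $\{y\}\times[a,a']$. Every point of the above kind is of this form for some $a,a'$. For two such points, monotonicity of the subdifferential gives

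$$(a'-a)\,|\delta\gamma|\le\delta y\,\delta\Gamma\le\tfrac14(\delta y+\delta\Gamma)^2.$$

So on this set $\gamma$ is a function of $y+\Gamma$ with Hölder exponent 2. The range of such a function has measure zero. ∎

### 5.3 A continuous quantum transition: proof of Theorem 3

**The classical transition.** We use two facts about the Crisanti-Sommers solution [11]. The model is paramagnetic if and only if $\beta^2\xi(r)+r+\ln(1-r)\le0$ on $[0,1)$. Every point $q$ in the support of the Parisi measure, whose distribution function is $x$, satisfies

$$\beta^2\xi'(q)=\int_0^q\Big(\int_r^1x\Big)^{-2}dr\ge q.$$

Taking $r=1-1/P$ shows that the transition occurs at $\beta^2\le4\ln P/\sqrt P$. For $\beta^2<1/2$ and large $P$, the second fact excludes $0<q\le1/2$. So the order parameter jumps. This is the transition to the one-step phase of the $2+P$ model [12].

**The equations at $T=0$.** At finite $\beta$, Eq. (2) shows that $1/\hat C+\hat C$ is strictly increasing in $\omega>0$. Since $\hat C$ decreases, $\hat C\le1$ from the second Matsubara frequency on, and $\hat C\le4$ at the first. So Lemma 1(ii) applies. Every state $C=q+G$ at $T=0$ has $\hat G\le1$, hence $G\le1/(2\tau)$.

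Define

$$j=\xi''(q),\qquad\Lambda=\xi'(q+G)-\xi'(q)-jG,$$

$$F(\omega)=\hat\Lambda(0)-\hat\Lambda(\omega),\qquad D=z-\hat\Lambda(0)-2\sqrt j.$$

Then $1/\hat G+j\hat G=2\sqrt j+M\omega^2+D+F$, with $D,F\ge0$. The same monotonicity argument selects the smaller root:

$$\hat G=g_j(M\omega^2+D+F),\qquad g_j(y)=\frac{g(y/\sqrt j)}{\sqrt j},\qquad g(y)=\Big(\sqrt{1+y/4}-\sqrt{y/4}\Big)^2.\tag{12}$$

The function $g$ is convex and decreasing, with $y|g'|\le g$ and $g/\sqrt j\le g_j\le g$. Also

$$\int_\omega g(M\omega^2)=\frac{4\sqrt\Gamma}{3\pi},\qquad\int_\omega[g(M\omega^2)-g(M\omega^2+\eta)]\le A\sqrt{\Gamma\eta}.\tag{13}$$

It follows that $1-q=G(0)\le4\sqrt\Gamma/3\pi$. Thus $q>0$ for $\Gamma\le5$.

**A priori bounds.** From now on $\Gamma\ge5$, and $\delta$ denotes quantities that tend to zero uniformly as $P\to\infty$.

At $T=0$ we have $|\Phi|\le1+P^{1/4}E_P$. Convexity gives $K\le2[\Phi(\Gamma/2)-\Phi(\Gamma)]\le\sqrt P$. With $\tau_0=1/(\Gamma+4\sqrt P)$, Eq. (5) then gives

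$$C\le1-\Gamma\tau/4\quad(\tau\le\tau_0),\qquad C\le\lambda:=1-\frac1{4\sqrt P}\quad(\tau\ge\tau_0).$$

In particular $q\le\lambda$. Note that $\lambda^P$ is smaller than any inverse power of $P$. Hence $j-1\le\delta q^4$. If $q>0$, Eq. (6) and Lemma 1(ii) give

$$D\le e(q)-2\le\delta q^4.\tag{14}$$

Use $\Lambda\le P^{3/2}C^{P-1}$ for $\tau\le\tau_0$, and $\Lambda\le P^{7/2}C^{P-3}G^2$ beyond. This gives $F\le\delta(M\omega^2+1)$. So $q>0$ implies $1>G(0)\ge(4/3\pi-\delta)\sqrt\Gamma$, which is impossible for $\Gamma\ge6$.

**Absence of coexistence.** Fix $\Gamma\in[5,6]$. Take any state $C=q+G$, and a state $C_*$ with $q_*=0$. Put $d=\|C-C_*\|_\infty$, so that $d\ge q$. We show that $d=0$.

For $\tau\le1/q$, which means all $\tau$ if $q=0$, we have

$$|\Lambda-\Lambda_*|\le P^{5/2}d\,\max(C,C_*)^{P-2}+P^{5/2}q^{P-2}.$$

On $[\tau_0,1/q]$ the maximum is at most $\min(\lambda,3/2\tau)$. The first term, integrated against $\tau^2$, is therefore at most $(AP^{-1/2}+\delta)d$. The integral of the second is at most $\delta q^4$.

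For $\tau>1/q$, both $C$ and $C_*$ are at most $\min(\lambda,3q/2)$. So $\Lambda+\Lambda_*\le\delta q^4(G+C_*)$ there. Altogether,

$$|F-F_*|\le\delta d\,M\omega^2+\delta q^4.$$

Introduce $Y=g(M\omega^2+D+F_*)$. The properties of $g$ and (13) give

$$\varepsilon:=\int_\omega|\hat G-Y|\le\delta d+\delta q^2\le\delta d.$$

The difference $Y-\hat C_*$ has a constant sign, since only $D$ changes. As $\int_\omega(\hat G-\hat C_*)=-q$, we get $\int_\omega|Y-\hat C_*|\le q+\varepsilon$. Therefore $d\le2q+2\varepsilon$.

If $q>0$, then (13), (14) and $D_*\ge0$ give $\int_\omega(Y-\hat C_*)\ge-\delta q$. Hence $q\le\varepsilon+\delta q$, that is, $q\le2\varepsilon$. This also holds when $q=0$. Thus $d\le6\varepsilon\le\delta d$, and $d=0$.

**Continuity.** The bound $G\le1/(2\tau)$ makes $q$ continuous under convergence of states. So the set of $\Gamma$ that carry a state with $q=0$ is closed. Its boundary points lie in $[5,6]$, where we have just shown that such a state has the only correlation function. By compactness, $C$ and $q$ are continuous at these points.

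When $q=0$, Eqs. (1) and (4) and Lemma 1(ii) give $2K=z-\Gamma/4-\int C\xi'(C)$. So $K$ is unique as well. Both one-sided derivatives of $\Phi$ are attained by states, and they therefore agree. ∎

## 6 Conclusion

We have proved that quantum spherical spin-glasses without a two-spin term have coexisting states, with different dynamic susceptibilities, at zero and at all low temperatures. A continuous paramagnetic branch is necessarily stable, and a stable paramagnet cannot become critical, so the branch must end in a discontinuity.

The order of the classical transition does not determine that of the quantum one. Up to a change of energy unit, the model of Theorem 3 is a pure $P$-spin model with a small two-spin term. That term leaves the classical transition discontinuous and makes the quantum transition continuous. Theorem 3 does not exclude further transitions inside the glass phase.

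Some questions remain open. For a prescribed mixture, such as the pure $p=3$ model, we have proved that $C(\tau)$ is discontinuous, but not that the kinetic energy jumps. The latter is proved for almost every mixture, and first order behavior is seen numerically at $p=3$ [4]. We have not located the transition or identified the second phase. Our arguments also use the spherical constraint in an essential way, and do not cover Ising spins.

## Appendix A

We prove Proposition 1. We work at a regular point, with $H$ now including the bath, and write $U=V+\sum_j\kappa_jx_j\cdot s$. Given the path $s$, each $x_j$ is Gaussian, with covariance $\mathcal G_j$ and mean $\kappa_j\mathcal G_j*s$, where $\hat{\mathcal G}_j=1/(\omega^2+j^2)$. Reflection positivity of $C$ is the spectral decomposition of the trace.

**Concentration of conjugate operators.** Let $B$ be $L$, $V_k$ or $x_j\cdot s$, minus $N$ times the limit of its mean density.

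On the sphere, $|V|$, $|\nabla V|^2$ and $|\Delta V|$ are $O(N)$, with constants that have all moments. Measure the oscillator energies from their ground state. Convexity in $\beta$ gives $\langle H^2\rangle=O(N^2)$. Since $L$ commutes with the nonnegative oscillator energy, $\langle L^2\rangle=O(N^2)$ too. The commutator $[H,B]$ is a first order differential operator, and these bounds give $\langle|[H,B]|^2\rangle=O(N^2)$.

Put $\mathcal Z(\zeta)={\rm Tr}\,e^{-\beta H+\zeta B}/{\rm Tr}\,e^{-\beta H}$. Fix $\epsilon>0$. Gaussian concentration, convexity and differentiability of $\Phi$ give $\mathcal Z(\zeta)\le e^{\epsilon N|\zeta|}$ for small real $\zeta$, with probability tending to one. Also $|\mathcal Z(\zeta)|\le\mathcal Z({\rm Re}\,\zeta)$. Cauchy's estimate on the circle of radius $1/(\epsilon N)$ gives $\mathcal Z''(0)\le6\epsilon^2N^2$.

Now $\mathcal Z''(0)$ is the Duhamel product $(B,B)$. Splitting the spectral sum at energy differences $\Omega$ gives

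$$\langle B^2\rangle\le(1+\beta\Omega)(B,B)+\Omega^{-2}\langle|[H,B]|^2\rangle.$$

Hence $\mathbb E\langle B^2\rangle=o(N^2)$.

**Overlaps are static.** For a function $f$ of the coordinates, convexity of its autocorrelation gives the usual double commutator bound [13]:

$$\langle[f(\tau)-f(0)]^2\rangle\le\tau\Big\langle\Gamma|\nabla_sf|^2+\sum_j|\nabla_{x_j}f|^2\Big\rangle.\tag{15}$$

Take $f=s\cdot s'/N$, with $s'$ a point of an independent path. This shows that $s^1(\tau)\cdot s^2(\tau')/N=R+O(N^{-1/2})$. The corresponding statement for the mean overlap is due to Bray and Moore [14].

**The self-overlap concentrates.** Let $\hat s_a$ be the Fourier coefficients of the path, and $c_{a,a'}=\hat s_a\cdot\hat s_{a'}/N$. Apply (15) to $x_j\cdot x_l/N$. Since $\kappa_j\kappa_l>0$, for $n\ne0$ we obtain

$$\sum_a\hat{\mathcal G}_j(\omega_a)\,\hat{\mathcal G}_l(\omega_{n-a})\,c_{a,n-a}\to0.$$

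The $\hat{\mathcal G}_j$ span a dense subspace of the even sequences that vanish at infinity. Indeed, if a summable sequence $w$ annihilates them all, then $\sum_{a\ge0}w_a/(\omega_a^2+\zeta^2)$ is bounded and analytic for ${\rm Re}\,\zeta>1$ and vanishes at the integers there. It therefore vanishes identically.

We have $\sum_a|c_{a,n-a}|\le1$, and the pair $(|a|,|n-a|)$ determines $a$. Hence $c_{a,n-a}\to0$. In the same way, concentration of all the $x_j\cdot s$ implies concentration of each $c_{a,-a}$. Equation (15) applied to the coordinates gives equicontinuity in time. So $s(\tau)\cdot s(\tau')/N\to C(\tau-\tau')$ in probability.

Now condition on all coordinates at times $\pm\beta/4$. The two arcs of the path become independent and identically distributed. Let $\mu$ be the conditional mean of $s(0)$. Then $|\mu|^2/N$ is the conditional mean of $s(0)\cdot s(\beta/2)/N$, so it tends to $C(\beta/2)$.

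Since overlaps are static, $R$ is asymptotically fixed by the conditioning and equals $\mu^1\cdot\mu^2/N$. Thus $|R|\le C(\beta/2)$.

**The equation of motion.** The coordinate $s_i$ connects spherical harmonics of adjacent degree. Using their eigenvalues $l(l+N-2)/N$, one finds

$$M[H,[H,s_i]]=\tfrac12\{\mathsf z,s_i\}-\partial_iU,\qquad\mathsf z=\frac{2L+s\cdot\nabla U}N+\frac{\Gamma(N-1)(N-3)}{4N^2}.\tag{16}$$

Here $\nabla$ is the gradient in $\mathbb R^N$. By the first step, $\mathsf z$ concentrates at a number $z$.

The operators $B_i=\{\mathsf z-z,s_i\}$ satisfy $\sum_i\mathbb E\langle B_i^2\rangle=o(N)$, because $\sum_i\mathbb E\langle|[\mathsf z,s_i]|^2\rangle=O(1/N)$. By the Cauchy-Schwarz inequality, $\mathsf z$ may be replaced by $z$ in the equation for $C$. The identity $\sum_i[s_i,[H,s_i]]=\Gamma(N-1)$ fixes the jump of $C'$ at the origin.

Gaussian integration by parts and the concentration just proved give

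$$\mathbb E\langle\nabla V(s(\tau))\cdot s(0)\rangle/N\to(\Sigma*C)(\tau)-\beta\langle R\xi'(R)\rangle.$$

The bath adds $\sum_j\kappa_j^2\mathcal G_j$ to $\Sigma$, and this vanishes with the sources. We obtain

$$-MC''+zC-\Sigma*C+\beta\langle R\xi'(R)\rangle=\delta(\tau),$$

which is (2) and (3). Taking the mean of $\mathsf z$ gives (1).

The same integration by parts shows that the middle term of (4) is the limit of $\mathbb E\langle m\cdot\nabla V(m)\rangle/N$. It is at most $\rho\,e(\rho)$ by homogeneity of the $V_k$. It is nonnegative because $|R|\le\rho$.

**Vanishing of the overlap.** Take the Duhamel product of (16) with $s_l$. Multiply by $\langle m_im_l\rangle/N^2$ and sum over $i,l$. The left side is $O(1/N)$, since

$$\beta\,([H,[H,s_i]],s_l)=\Gamma\langle\delta_{il}-s_is_l/N\rangle.$$

Replace $\mathsf z$ by $z$ as before and integrate by parts. With a third replica, the result is

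$$[z-\hat\Sigma(0)]\langle R^2\rangle=\beta\rho\langle R\xi'(R)\rangle-2\beta\langle R_{12}R_{23}\,\xi'(R_{13})\rangle.$$

If $\gamma_2=0$, then $|\xi'(x)|\le\xi'(1)x^2$. The right side is then at most $3\beta\xi'(1)\rho^2\langle R^2\rangle$. By (3),

$$z-\hat\Sigma(0)\ge\frac{1-\xi'(1)\beta^2\rho^3}{\beta\rho}.$$

So $\langle R^2\rangle>0$ requires $4\xi'(1)\beta^2\rho^3\ge1$. This is the last statement of the Proposition. ∎

## Appendix B

We prove Lemma 5. Let $p\ge3$ be the lowest degree in $\xi$, and put $\alpha=1-2/p$.

**Uniform decay.** For a paramagnetic solution at $T=0$, write $F(\omega)=\hat\Sigma(0)-\hat\Sigma(\omega)$. Then $1/\hat C=1/\chi+M\omega^2+F$, so $F\hat C\le1$.

Use the spectral representations together with $1+x^2\le e^x$ and $x(1+x^2)\le2e^x$. They give $\hat C(1/\tau)\ge2\tau^2|C'(\tau)|$ and $F(1/\tau)\ge\tau\Sigma(\tau)$. Hence $|d\xi(C)/d\tau|\le1/(2\tau^3)$, and

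$$\xi(C(\tau))\le\frac1{4\tau^2}.\tag{17}$$

Consequently $\Sigma\le A\tau^{-1-\alpha}$, $F\le A\omega^\alpha$ and $\hat C\le A\omega^{-\alpha}$.

Since $C\ge e^{-\Gamma\tau/2}$, Eq. (17) bounds $\Gamma$ from below. For $\chi\ge1$, the relation $\Gamma/4\le z=1/\chi+\hat\Sigma(0)$ bounds $\Gamma$ from above.

Suppose now that there are stable solutions with $\chi\to\infty$. A subsequence converges to a function that satisfies (10) and

$$1/\hat C=M\omega^2+F(\omega).$$

The bounds above show that $F(\omega)/\omega^\alpha$ stays between two positive constants as $\omega\to0$.

**A test function.** For $\Omega>0$, define $f$ by

$$\hat f(\omega)=F\big(\sqrt{\omega^2+\Omega^2}\big)-F(\omega).$$

If $\hat\Sigma=\int e^{-t\omega^2}\pi(dt)$, then $f$ is the same mixture of heat kernels with the extra weight $1-e^{-t\Omega^2}$. So $0\le f\le\Sigma$, and (10) extends to $f$ by truncation. Since $(p-1)\Sigma\le C\xi''(C)$, we get

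$$\min_c\int_\omega\hat C^2(\hat f-c)^2\le\frac1{p-1}\int fC=\frac1{p-1}\int_\omega\hat f\,\hat C.\tag{18}$$

We choose extremal scales, as with Pólya peaks. Let $\Omega\to0$ along a sequence on which $F(\Omega)/\Omega^\alpha$ tends to its upper limit if $p=3$, and to its lower limit if $p\ge4$.

The function $F$ is increasing and concave in $\omega^2$. So along a subsequence, $F(\Omega x)/F(\Omega)\to\varphi(x)$. The limit is increasing, concave in $x^2$ and comparable to $x^\alpha$, with $\varphi(1)=1$. Moreover $\varphi\le x^\alpha$ if $p=3$, and $\varphi\ge x^\alpha$ if $p\ge4$.

Put $\psi(x)=\varphi(\sqrt{1+x^2})-\varphi(x)$. Concavity gives $\psi\le1$ and $\psi/\varphi\le x^{-2}$, and the same bounds hold before the limit. Apply Fatou's lemma on the left of (18) and dominated convergence on the right. For some constant $c$,

$$\int_0^\infty\frac{(\psi-c)^2}{\varphi^2}\,dx\le\frac1{p-1}\int_0^\infty\frac\psi\varphi\,dx<\infty.\tag{19}$$

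We have $\psi(0)=1$ and $\psi(\infty)=0$. Convergence at the origin forces $c=1$ when $p\ge4$. Convergence at infinity forces $c=0$ when $p\le4$. This already excludes $p=4$.

**The case $p=3$.** With $y=\psi/\varphi$, Eq. (19) says that $\int_0^\infty(y^2-y/2)\,dx\le0$.

On $[0,8/27]$ we have $y\ge x^{-1/3}-1\ge1/2$. This interval contributes at least

$$\int_0^{8/27}(x^{-1/3}-1)(x^{-1/3}-\tfrac32)\,dx=\tfrac79.$$

The interval $[8/27,2]$ contributes at least $-1/8$, since $y^2-y/2\ge-1/16$. The interval $[2,\infty)$ contributes at least $-1/4$, since $y\le x^{-2}$. The sum is positive, a contradiction.

**The case $p\ge5$.** Here $\varphi$ touches $x^\alpha$ from above at $x=1$. So its slope in the variable $x^2$ is $\alpha/2$ there, and concavity gives $\varphi(\sqrt{1+x^2})\le1+\alpha x^2/2$. For $x\le2$,

$$\frac{1-\psi}\varphi\ge1-\frac\alpha2x^{2-\alpha}\ge1-\frac x2,$$

where we used $\alpha e^{1-\alpha}\le1$. The left side of (19) is therefore at least $2/3$.

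For $x\le1$ we have $\psi/\varphi\le(1+x^2/2)x^{-\alpha}-1$. For $x\ge1$ we have $\psi/\varphi\le\min(1/2,x^{-2})$. Hence

$$\int_0^\infty\frac\psi\varphi\,dx\le\Big(\frac p2-\frac34\Big)+\Big(\sqrt2-\frac12\Big)<\frac p2+\frac16\le\frac23(p-1).$$

The right side of (19) is thus below $2/3$, again a contradiction. ∎

## References

[1] G. Biroli and L. F. Cugliandolo, *Quantum TAP equations*, cond-mat/0011028.

[2] Y. Y. Goldschmidt, Phys. Rev. B **41**, 4858 (1990).

[3] Th. M. Nieuwenhuizen and F. Ritort, *Quantum phase transition in spin glasses with multi-spin interactions*, cond-mat/9706244.

[4] L. F. Cugliandolo, D. R. Grempel and C. A. da Silva Santos, cond-mat/0003268 and cond-mat/0012222.

[5] F. Ritort, *Quantum critical effects in mean-field glassy systems*, cond-mat/9607044.

[6] T. Anous and F. M. Haehl, *The quantum p-spin glass model: a user manual for holographers*, arXiv:2106.03838, Appendix C.

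[7] C. Manai and S. Warzel, *Phase diagram of the quantum random energy model*, arXiv:1909.07180.

[8] A. Adhikari and C. Brennecke, arXiv:1912.13041; C. Manai and S. Warzel, arXiv:2403.06155.

[9] C. Manai and S. Warzel, *The quantum Almeida-Thouless line in the self-overlap-corrected quantum Sherrington-Kirkpatrick model*, arXiv:2605.19800.

[10] O. Regev and N. Stephens-Davidowitz, *An inequality for Gaussians on lattices*, SIAM J. Discrete Math. **31**, 749 (2017).

[11] M. Talagrand, *Free energy of the spherical mean field model*, Probab. Theory Relat. Fields **134**, 339 (2006).

[12] A. Crisanti and L. Leuzzi, *The spherical 2+p spin glass model: an analytically solvable model with a glass-to-glass transition*, cond-mat/0505748.

[13] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[14] A. J. Bray and M. A. Moore, J. Phys. C **13**, L655 (1980).
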